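\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ux}{\boldsymbol{\xi}}
\newcommand{\uxs}{\boldsymbol{\xi}^{\ast}}
\newcommand{\wo}{\widehat{\omega}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Best approximations in finite unions of sublattices]{Best approximations for a linear form in finite unions of sublattices}
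\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le k\le n$. We prove that the totally irrational linear forms in $n$ variables whose best approximations ultimately lie in finitely many $k$-dimensional sublattices of $\Z^{n+1}$ form a set of Hausdorff dimension $n-2+k/n$ and packing dimension $n-1$. The same values arise for every fixed family of two or more primitive sublattices of dimension $k$. If the uniform exponent is prescribed to be $w$, the Hausdorff dimension becomes $n-2+k/w$. For $k=2$ this solves a problem of Schleischitz, who obtained estimates for a pair of coordinate lattices. For any pair of primitive two-dimensional lattices we also find both dimensions when the uniform and the ordinary exponent are prescribed together. This proves a conjecture of Schleischitz in a sharper form.
\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: best approximation, Hausdorff dimension, packing dimension, parametric geometry of numbers

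Math Subject Classification 2020: 11J13, 11J83, 11H06}

\section{Best approximations in unions of sublattices}

Let $n\ge2$ and fix any norm $\Vert\cdot\Vert$ on $\R^n$. Euclidean norms are denoted by $|\cdot|$. For $\ux\in\R^n$ put $\uxs=(\ux,1)$, and for $\xx\in\R^{n+1}$ let $\hat\xx$ consist of the first $n$ coordinates of $\xx$. The vector $\ux$ is \emph{totally irrational} if $\zz\cdot\uxs\ne0$ for all non-zero $\zz\in\Z^{n+1}$. An integer vector $\qq$ with $\hat\qq\ne0$ is a \emph{best approximation} for such a vector if
\[
|\qq\cdot\uxs|\le|\zz\cdot\uxs|\qquad\text{for all }\zz\in\Z^{n+1}\text{ with }0<\Vert\hat\zz\Vert\le\Vert\hat\qq\Vert .
\]
Up to sign, the best approximations form a sequence $(\qq_j)_{j\ge1}$ of primitive vectors along which $\Vert\hat\qq_j\Vert$ increases and $|\qq_j\cdot\uxs|$ decreases. The uniform and the ordinary exponent of $\ux$ are
\[
\wo(\ux)=\liminf_{j\to\infty}\frac{-\log|\qq_j\cdot\uxs|}{\log\Vert\hat\qq_{j+1}\Vert},\qquad
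\omega(\ux)=\limsup_{j\to\infty}\frac{-\log|\qq_j\cdot\uxs|}{\log\Vert\hat\qq_{j}\Vert}.
\]
Dirichlet's Theorem gives
\begin{equation}\label{eq:dir}
|\qq_j\cdot\uxs|\ll\Vert\hat\qq_{j+1}\Vert^{-n},\qquad\text{hence}\qquad\omega(\ux)\ge\wo(\ux)\ge n.
\end{equation}

A two-dimensional lattice never contains a tail of $(\qq_j)$, but Moshchevitin~\cite{M1,M2} discovered that a three-dimensional one may, for every $n$. Let $\Gamma_n$ be the set of $\ux$ for which this happens. Building on~\cite{BCC,DFSU,M2}, Schleischitz~\cite[Theorem~1.2]{S} showed
\begin{equation}\label{eq:Gamma}
\dim_H(\Gamma_3)=\frac{17-\sqrt{13}}8=1.6743\ldots,\qquad\dim_H(\Gamma_n)=n-2+\frac2n\quad(n\ge4).
\end{equation}
Here $\dim_H$ is Hausdorff dimension, and $\dim_P$ will be packing dimension. The main subject of~\cite{S} is what happens when several lattices are allowed. A sublattice $L\subseteq\Z^{n+1}$ with real span $L_\R$ is \emph{primitive} if $L=L_\R\cap\Z^{n+1}$.

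\begin{definition}
A \emph{$k$-family} is a tuple $\LL=(L_1,\ldots,L_N)$ of distinct primitive $k$-dimensional sublattices of $\Z^{n+1}$. Its indices are read modulo $N$. Let $\Theta(\LL)$ be the set of totally irrational $\ux\in\R^n$ with $\qq_j\in L_1\cup\cdots\cup L_N$ for all large $j$. Let $\Theta^\circ(\LL)$ be the subset where the lattices are visited cyclically, that is, $\qq_{j_0+j}\in L_j$ for some $j_0$ and all $j\ge1$.
\end{definition}

Let $\mathcal H_i$ be generated by the $i$-th and the last standard basis vector of $\Z^{n+1}$. In the notation of~\cite{S},
\[
\Theta^n=\Theta(\mathcal H_1,\mathcal H_2),\qquad
\Theta_n(w)=\{\ux\in\Theta^n:\ \wo(\ux)=w,\ \omega(\ux)=w^2\}.
\]
The definition in~\cite{S} also asks that large best approximations alternate between the two lattices and that any three consecutive ones be independent. Both properties are automatic, see \S~\ref{sec:Bup}. The following is~\cite[Theorem~2.1]{S}.

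\begin{theorem}[Schleischitz]\label{old}
For $n\ge2$ and $w\in[n,\infty]$ we have
\[
\dim_H(\Theta_n(w))\ge n-2+\frac1{w^2+1},\qquad\dim_H(\Theta^n)>n-2+\frac1{n^2+1}.
\]
Moreover $\dim_H(\Theta^2)\le7/5$ and $\dim_P(\Theta^2)\ge1$. For $n\ge3$ we have $\dim_H(\Theta^n)\le\dim_H(\Gamma_n)$ and $\dim_P(\Theta^n)=n-1$.
\end{theorem}

Related existence results, on linear forms that are uniformly small on a prescribed set of integer vectors, are due to Kolomeikina and Moshchevitin~\cite{KM} and to Hong, Kleinbock and Neckrasov~\cite{HKN}.

\begin{problem}\label{prob}
For $2\le k\le n$, find the Hausdorff and packing dimension of the union $\mathcal U_{n,k}$ of the sets $\Theta(\LL)$ over all $k$-families, and of each set $\Theta(\LL)$ with $N\ge2$.
\end{problem}

For $k=2$ this comprises the metrical questions in~\cite[Problems~1--3]{S}. The packing dimension of $\mathcal U_{n,k}$ is the subject of the second question in~\cite[Problem~4]{S}.

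\section{Solution of Problem~\ref{prob}}

\subsection{New results}

We solve Problem~\ref{prob} for all $n$ and $k$, and for every value of the uniform exponent. We put $k/\infty=0$.

\begin{theorem}\label{A}
Let $2\le k\le n$ and $w\in[n,\infty]$. Let $\LL$ be any $k$-family with $N\ge2$ members. Then both sets
\[
\{\ux\in\Theta^\circ(\LL):\ \wo(\ux)=w,\ \omega(\ux)=\infty\}\ \subseteq\ \{\ux\in\Theta(\LL):\ \wo(\ux)\ge w\}
\]
have Hausdorff dimension $n-2+k/w$ and packing dimension $n-1$.
\end{theorem}

Taking $w=n$, and noting that there are only countably many families, we obtain the following.

\begin{corollary}\label{cor1}
For $2\le k\le n$ and every $k$-family $\LL$ with $N\ge2$,
\[
\dim_H(\mathcal U_{n,k})=\dim_H(\Theta(\LL))=n-2+\frac kn,\qquad\dim_P(\mathcal U_{n,k})=\dim_P(\Theta(\LL))=n-1.
\]
In particular $\dim_H(\Theta^n)=n-2+2/n$ and $\dim_P(\Theta^n)=n-1$ for all $n\ge2$.
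\end{corollary}

So the dimensions depend neither on the number of lattices nor on their relative position. Comparison with~\eqref{eq:Gamma} answers~\cite[Problem~2]{S}: we have $\dim_H(\Theta^3)=5/3<\dim_H(\Gamma_3)$, whereas $\dim_H(\Theta^n)=\dim_H(\Gamma_n)$ for $n\ge4$. The case $k=n$ says that the totally irrational vectors whose best approximations can be covered by finitely many proper subspaces form a set of Hausdorff and packing dimension exactly $n-1$.

For $2\le N\le n$, the set in~\cite[Theorem~2.2]{S} lies between $\Theta^\circ(\mathcal H_1,\ldots,\mathcal H_N)$ and $\Theta(\mathcal H_1,\ldots,\mathcal H_N)$. Its Hausdorff dimension, shown there to exceed $n-N$, therefore equals $n-2+2/n$. In particular it is a null set also for $N=n$, contrary to a comment following that theorem.

For two lattices of dimension two we can treat finite ordinary exponents as well.

\begin{theorem}\label{B}
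Let $n\ge2$ and let $(L_1,L_2)$ be any $2$-family. For $n\le w\le v<\infty$ put $\tau=v/w$ and
\[
\Theta_{w,v}=\{\ux\in\Theta(L_1,L_2):\ \wo(\ux)=w,\ \omega(\ux)=v\}.
\]
This set is empty if $v<w^2$. If $v\ge w^2$, then
\[
\dim_H(\Theta_{w,v})=n-2+\frac{2\tau^2-v-1}{(\tau-1)(v+1)},\qquad
\dim_P(\Theta_{w,v})=n-2+\frac{2\tau^2-v-1}{2\tau(\tau-1)}.
\]
\end{theorem}

\begin{corollary}\label{cor2}
For $n\ge2$ and $w\in[n,\infty]$ we have
\[
\dim_H(\Theta_n(w))=n-2+\frac{w+1}{w^2+1}.
\]
The packing dimension of $\Theta_n(w)$ is $n-2+(w+1)/(2w)$ for finite $w$, and $n-1$ for $w=\infty$.
\end{corollary}

This is the case $\tau=w$ of Theorem~\ref{B} together with the case $w=\infty$ of Theorem~\ref{A}. The two corollaries prove~\cite[Conjecture~1]{S}, which predicted the lower bounds of Theorem~\ref{old} with numerators $2$ in place of $1$.

\subsection{On the method}

The upper bounds use the parametric geometry of numbers of Schmidt, Summerer~\cite{SS} and Roy~\cite{Roy}. The variational principle of Das, Fishman, Simmons and Urba\'nski~\cite{DFSU} concerns the successive minima of one lattice, while we must follow $N$ overlapping lattices at once. We therefore adapt the upper bound part of their method, with proofs, in \S\S~\ref{sec:temp}--\ref{sec:cover}. The main new step is Proposition~\ref{key}. Its proof takes the maximum of $N$ potential functions, in the spirit of the height functions used in~\cite{KKLM}.

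The lower bounds come from Cantor set versions of Khintchine's construction~\cite{Kh} of singular forms; compare~\cite{BCC} for $n=2$. Unwanted best approximations are excluded by two known ideas. One is the measure estimate behind Moshchevitin's~\cite[Theorem~12]{M2}. The other is the coprimality condition of~\cite{S}, which here becomes primitivity of an exterior product.

\section{Preliminary results}

\subsection{Mass distribution}\label{sec:mass}

We use the following standard fact~\cite[Proposition~2.3]{Fal}. Let a probability measure $\mu$ be carried by $X\subseteq\R^n$, and let $\mu(B)\le r^{\Delta-o(1)}$ uniformly for balls $B$ of radius $r$. If this holds as $r\to0$, then $\dim_H(X)\ge\Delta$. If it holds along some sequence $r\to0$, then $\dim_P(X)\ge\Delta$.

\subsection{Two counting lemmas}

\begin{lemma}\label{sum}
Let $\Lambda\subseteq\Z^{n+1}$ be a lattice of dimension $d$, let $Q\ge2$, and let $V$ be a subspace spanned by vectors of $\Lambda$ of length at most $Q$. Then
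\[
\sum_{\zz\in\Lambda\setminus V,\ |\zz|\le Q}\frac1{\dist(\zz,V)}\ll_n Q^{d-1}\log Q.
\]
\end{lemma}

\begin{proof}
For $0<R\le Q$ let $S$ be the set of $\zz$ in the sum with $\dist(\zz,V)\le R$. If $S$ is not empty, some multiple $\zz_0$ of one of its elements has $2R<\dist(\zz_0,V)\le3R$. For each integer $0\le i\le Q/R$ choose $\mathbf v_i\in V\cap\Lambda$ with $|i\zz_0+\mathbf v_i|\ll Q$. The sets $S+i\zz_0+\mathbf v_i$ have disjoint projections to $V^\perp$ and consist of points of $\Lambda$ of length $O(Q)$. Hence $\#S\ll RQ^{d-1}$. All distances in the sum lie in $[Q^{-d},Q]$, so a dyadic summation gives the claim.
\end{proof}

An exterior product of integer vectors is called primitive if its coordinates are coprime. Thus $\xx\wedge\yy$ is primitive if and only if $\xx,\yy$ are a basis of a primitive lattice.

\begin{lemma}\label{sieve}
Let $Q$ be large and let $\yy,\g,\h\in\Z^{n+1}$ be linearly independent of length at most $Q^2$. Assume that no prime divides both $\yy\wedge\g$ and $\yy\wedge\h$. Then every interval of length $X\ge Q^{1/2}$ contains $\gg X/\log Q$ integers $m$ for which $\yy\wedge(\h+m\g)$ is primitive.
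\end{lemma}

\begin{proof}
Let $D\le Q^6$ be the modulus of a non-zero coordinate of $\yy\wedge\g\wedge\h$. A prime dividing $\yy\wedge\h+m\,\yy\wedge\g$ divides $D$ and does not divide $\yy\wedge\g$. So $m$ has to avoid at most one residue class for each prime divisor of $D$. By inclusion and exclusion, at least $X\varphi(D)/D-Q^{o(1)}\gg X/\log Q$ integers remain.
\end{proof}

\subsection{Recognizing best approximations}

Write $\Pi(\xx)=\{\pp\in\R^n:\xx\cdot\pp^*=0\}$. Let $\xx,\yy$ be independent integer vectors with $3\le|\xx|\le|\yy|$ and real span $V$, and let $\rho>0$. We call a point $\pp\in\Pi(\xx)\cap\Pi(\yy)$ \emph{$\rho$-good for $(\xx,\yy)$} if
\[
|\zz\cdot\pp^*|>\rho|\yy|\log|\yy|\qquad\text{for all }\zz\in\Z^{n+1}\setminus V\text{ with }|\zz|\le|\yy|\log|\yy|.
\]
On $\Pi(\xx)\cap\Pi(\yy)$ we use $(n-2)$-dimensional measure, which is counting measure if $n=2$.

\begin{lemma}\label{good}
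Within any fixed ball of $\R^n$ the following estimates hold.
\begin{itemize}
\item[(I)] For $\zz\notin V$ and $\delta>0$, the set of $\pp\in\Pi(\xx)\cap\Pi(\yy)$ with $|\zz\cdot\pp^*|\le\delta$ has measure $\ll\delta/\dist(\zz,V)$.
\item[(II)] The set of $\pp\in\Pi(\xx)\cap\Pi(\yy)$ that are not $\rho$-good has measure $\ll\rho|\xx||\yy|^n(\log|\yy|)^{n+2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\pp\mapsto\pp^*/|\pp^*|$ is bi-Lipschitz on the ball. It sends the set in (I) into the intersection of the unit sphere of $V^\perp$ with a central slab of width $2\delta/\dist(\zz,V)$. This gives (I), also for $n=2$.

In (II), the value $\zz\cdot\pp^*$ depends only on $\zz$ modulo $V$. Each class that occurs contains at least $|\yy|/|\xx|$ vectors $\zz+i\xx$ of length at most $Q=2|\yy|\log|\yy|$. By (I) and Lemma~\ref{sum} the measure is $\ll(|\xx|/|\yy|)\cdot\rho|\yy|\log|\yy|\cdot Q^n\log Q$.
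\end{proof}

Call a pair $(\xx,\yy)$ of integer vectors \emph{reduced} if $\xx\wedge\yy$ is primitive and $\Vert\hat\yy-\hat\xx\Vert\ge\Vert\hat\yy\Vert$. By the triangle inequality, the second condition can always be achieved by changing the sign of $\yy$.

\begin{lemma}\label{crit}
Let $\ux\in\R^n$, $\rho_j>0$ and $\xx_j\in\Z^{n+1}$ with $|\xx_{j+1}|/|\xx_j|\to\infty$. Assume that the numbers $\ell_j=\xx_j\cdot\uxs$ are positive, with $\ell_j\asymp\rho_j|\xx_j|$ and $\ell_{j+1}/\ell_j\to0$. Assume also that for large $j$ the pair $(\xx_j,\xx_{j+1})$ is reduced and has a $\rho_j$-good point $\pp_j$ with $|\ux-\pp_j|\ll\rho_j$. Then $\ux$ is totally irrational, and a tail of $(\xx_j)$ is a tail of its sequence of best approximations.
\end{lemma}

\begin{proof}
Since $\ell_j\to0$ we have $|\xx_j|\asymp\Vert\hat\xx_j\Vert$. It suffices to show, for large $j$, that no non-zero integer vector $\zz$ satisfies
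\begin{equation}\label{eq:noz}
\Vert\hat\zz\Vert<\Vert\hat\xx_{j+1}\Vert,\qquad|\zz\cdot\uxs|<\ell_j.
\end{equation}
Such a vector has $|\zz|\ll|\xx_{j+1}|$ and $|\zz\cdot\pp_j^*|\ll\rho_j|\xx_{j+1}|$. As $\pp_j$ is good and the pair is reduced, $\zz=A\xx_j+B\xx_{j+1}$ with integers $A,B$. Clearly $B\ne0$, and we may take $B\ge1$. From $|A\ell_j+B\ell_{j+1}|<\ell_j$ we get $-B\le A\le0$. Hence $\Vert\hat\zz\Vert\ge B(\Vert\hat\xx_{j+1}\Vert-\Vert\hat\xx_j\Vert)$, which forces $B=1$. So $\zz$ is $\xx_{j+1}$ or $\xx_{j+1}-\xx_j$, and both violate the first inequality of~\eqref{eq:noz}.
\end{proof}

\section{Proof of Theorem~\ref{A}: Upper bounds}\label{sec:up}

Fix the family $\LL$, a unit cube $K\subseteq\R^n$, and a large number $T$ such that $e^T$ is an integer. It is enough to consider totally irrational $\ux\in K$. At the end we let $T\to\infty$.

\subsection{Successive minima}\label{sec:temp}

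Put $\uu=\uxs/|\uxs|$. For a time $s\ge0$ define a Euclidean norm on $\R^{n+1}$ by $|\xx|_s^2=|\xx|^2+e^{2s}(\xx\cdot\uu)^2$. For a rational subspace $W$ let $H(W)$ be the covolume of $W\cap\Z^{n+1}$ and $\pi_W$ the orthogonal projection to $W$, both for the norm $|\cdot|$. Put
\[
a(W)=-\log|\pi_W\uu|,\qquad h_W(s)=\log H(W)+\max\{0,s-a(W)\},
\]
with $a(\{0\})=\infty$ and $h_{\{0\}}=0$. A vector or a lattice in place of $W$ stands for its span. Thus $h_\xx(s)=\log\max\{|\xx|,e^s|\xx\cdot\uu|\}$ for primitive $\xx$. The function $h_W$ is non-decreasing, convex and $1$-Lipschitz, and $W\subseteq W'$ implies $a(W)\ge a(W')$.

The covolume of $W\cap\Z^{n+1}$ for $|\cdot|_s$ is $H(W)(1+e^{2s}|\pi_W\uu|^2)^{1/2}$. Its logarithm lies between $h_W(s)$ and $h_W(s)+\frac12\log2$. The classical submodularity of covolumes (see~\cite{Gr}) therefore gives
\begin{equation}\label{eq:sub}
h_{V\cap W}+h_{V+W}\le h_V+h_W+\log2.
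\end{equation}
The next lemma replaces the successive minima by a template in the sense of~\cite{DFSU}, by means of a convex polygon as in~\cite{Gr}.

\begin{lemma}\label{temp}
Let $L\in\LL$ have successive minima $\lambda_1(s),\ldots,\lambda_k(s)$ for $|\cdot|_s$. There are continuous piecewise linear functions $0\le P_1\le\cdots\le P_k$ with the following properties.
\begin{itemize}
\item[(a)] $P_m=\log\lambda_m+O(T)$ and $P_1+\cdots+P_k=h_L$.
\item[(b)] For each $s>a(L)$ there are integers $0\le r<r'\le k$ such that, just to the right of $s$, the functions $P_{r+1}=\cdots=P_{r'}$ have slope $1/(r'-r)$ and the others are constant. We write $r=r_L(s)$.
\item[(c)] There is an $r$-dimensional rational subspace $V\subseteq L_\R$ with $a(V)>s$ that minimizes $h_W$, among $r$-dimensional rational $W\subseteq L_\R$, at all times in $[\max\{0,s-T\},s]$.
\item[(d)] If $r_L\le1$ just to the left of $s$ and $r_L(s)\ge2$, then $P_2(s)=P_3(s)$.
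\end{itemize}
\end{lemma}

\begin{proof}
Put $\phi(m)=Tm(k-m)$. Let $m\mapsto S_m(s)$ be the greatest convex minorant on $\{0,\ldots,k\}$ of
\[
m\longmapsto\phi(m)+\min\{h_W(s):W\subseteq L_\R\text{ rational},\ \dim W=m\},
\]
and let $P_m=S_m-S_{m-1}$. On a bounded time interval only finitely many $W$ matter, so these functions are continuous and piecewise linear. By Minkowski's Second Theorem the minimum above is $\log(\lambda_1\cdots\lambda_m)+O(1)$, and $\log(\lambda_1\cdots\lambda_m)$ is convex in $m$. This gives (a).

Call $m$ a corner at time $s$ if $m\in\{0,k\}$ or $P_m(s)<P_{m+1}(s)$. Then $S_m=\phi(m)+h_{V_m}$ for a minimizing subspace $V_m$. Let $W\subseteq L_\R$ be rational of dimension $m'\le m$ with $W\not\subseteq V_m$, and write $\dim(W+V_m)=m+d$. Convexity and~\eqref{eq:sub} give
\[
S_{m'}+S_m\le S_{m'-d}+S_{m+d}\le h_W+h_{V_m}+\log2+\phi(m')+\phi(m)-2Td(m-m'+d).
\]
Hence $h_W+\phi(m')\ge S_{m'}+2T-\log2$. Taking $m'<m$ a corner, we see that the spaces $V_m$ at the corners are nested. Taking $m'=m$, we see that $V_m$ beats every competitor by at least $2T-\log2>T$. So it stays the unique minimizer at all times within distance less than $2T-\log2$.

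Just to the right of $s$, the corners and their spaces do not change. At a corner, $S_m$ has slope $0$ if $a(V_m)>s$ and slope $1$ otherwise, and $a(V_m)$ is non-increasing in $m$. Let $r$ be the last corner with slope $0$ and $r'$ the next corner. This gives (b), and (c) with $V=V_r$. If (d) failed, then $2$ would be a corner near $s$, and the slope of the convex function $h_{V_2}$ would drop from $1$ to $0$ at $s$.
\end{proof}

\subsection{A covering lemma}\label{sec:cover}

Best approximations $\qq$ for points of $K$ satisfy $|\qq|\asymp\Vert\hat\qq\Vert$. So we can fix $C_0>0$, independent of $T$, such that
\begin{equation}\label{eq:C0}
|\zz|\le2e^{-C_0}|\qq|\quad\Longrightarrow\quad\Vert\hat\zz\Vert<\Vert\hat\qq\Vert.
\end{equation}
A rational subspace $W\subseteq L_\R$ is \emph{almost minimal in $L$} at time $s$ if $h_W(s)\le h_{W'}(s)+C_0$ for all rational $W'\subseteq L_\R$ of the same dimension. Let $\mathcal C(\ux,s)$ be the set of sums $W_1+W_2$, where each $W_i$ is almost minimal at time $s$ in some member of $\LL$, and may be zero. Define
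\[
c(s)=\max\{\dim W:\ W\in\mathcal C(\ux,T\lfloor s/T\rfloor),\ a(W)>s\},\qquad F(s)=\int_0^sc(t)\,dt.
\]
Informally, $c(s)$ counts directions in which $\ux$ has no freedom at scale $e^{-s}$. It is a right-continuous step function with values in $\{0,\ldots,n\}$, and it is non-increasing on each block $[iT,(i+1)T)$. By Lemma~\ref{temp}(c),
\begin{equation}\label{eq:cr}
c(s)\ge r_L(s)\qquad\text{for all }L\in\LL\text{ and all large }s.
\end{equation}

\begin{lemma}\label{cover}
Let $0\le\kappa\le n$. The set of totally irrational $\ux\in K$ with $\limsup F(s)/s\ge\kappa$ has Hausdorff dimension at most $n-\kappa+O(T^{-1}\log T)$. The same bound holds for the packing dimension of the set where $\liminf F(s)/s\ge\kappa$.
\end{lemma}

\begin{proof}
Implied constants here do not depend on $T$ or $\ux$. Divide $K$ into cubes of side $e^{-iT}$, said to be of generation $i$. Fix such a cube $B$ with $i\ge1$.

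The norms $|\cdot|_{iT}$ attached to the points of $B$ are uniformly equivalent. By Minkowski's Second Theorem, the Pl\"ucker vector of an almost minimal $m$-dimensional subspace is longer than the shortest non-zero vector of $\bigwedge^mL$ by at most a bounded factor. A lattice has only $O(1)$ such vectors. So the union of the sets $\mathcal C(\ux,iT)$ over $\ux\in B$ has $O(1)$ elements.

For $1\le m\le n$ let $\nu_{i,m}(\ux)$ be the integer part of the length of $\{s\in[iT,(i+1)T):c(s)\ge m\}$. We claim that the points of $B$ with given values $\nu_{i,m}=\nu_m$ meet
\begin{equation}\label{eq:children}
O(e^{nT-\nu_1-\cdots-\nu_n})
\end{equation}
cubes of generation $i+1$. If $\nu_m\ge1$, there is $W_m\in\mathcal C(\ux,iT)$ with $\dim W_m\ge m$ and $a(W_m)\ge iT+\nu_m$. At the cost of a bounded factor we may fix these spaces. As $a(W_m)\ge T$ is large, we have $|\xx|\ll|\hat\xx|$ on $W_m$. So the image $\hat W_m\subseteq\R^n$ has dimension at least $m$, and any two of our points satisfy
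\[
|\hat\xx\cdot(\ux-\ux')|\ll e^{-iT-\nu_m}|\hat\xx|\qquad(\hat\xx\in\hat W_m).
\]
If $\nu_m=0$, the same holds with $\hat W_m=\R^n$. Choose, one vector at a time, an orthonormal basis of $\R^n$ whose $m$-th vector lies in $\hat W_m$. In this basis our points lie in a box with sides $O(e^{-iT-\nu_m})$. This proves~\eqref{eq:children}.

There are at most $(T+1)^{np}$ arrays $(\nu_{i,m})_{1\le i<p}$, and the sum of the entries is at least $F(pT)-np-nT$. Hence, for any $\kappa'<\kappa$, the points with $F(pT)\ge\kappa'pT$ meet at most
\[
e^{nT}\,(CT^n)^p\,e^{(n-\kappa')pT}
\]
cubes of generation $p$, where $C$ is independent of $T$. Since $F$ is Lipschitz, a point of the first set satisfies this inequality for infinitely many $p$. The Hausdorff--Cantelli lemma gives the first claim. A point of the second set satisfies it for all $p\ge p_0$, for some $p_0$. For fixed $p_0$ our count bounds the upper box dimension, and the second claim follows.
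\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{key}
Let $n\le w<\infty$ and let $\ux\in K\cap\Theta(\LL)$ satisfy $|\qq_j\cdot\uxs|\ll\Vert\hat\qq_{j+1}\Vert^{-w}$. Then
\[
\liminf_{s\to\infty}\frac{F(s)}s\ge1-\frac1T,\qquad\limsup_{s\to\infty}\frac{F(s)}s\ge2-\frac kw-\frac1T.
\]
\end{proposition}

The hypothesis holds for $w=n$ by~\eqref{eq:dir}, and for every $w<\wo(\ux)$. So the proposition and Lemma~\ref{cover}, with $T\to\infty$, give all upper bounds in Theorem~\ref{A}.

The proof takes up the rest of \S~\ref{sec:up}. Implied constants may now depend on $\ux$, $w$ and $T$, and derivatives are right derivatives. Put $t_j=\log\Vert\hat\qq_j\Vert$ and $a_j=a(\qq_j)$. Then
\begin{equation}\label{eq:aj}
a_j\ge t_j+wt_{j+1}-O(1),\qquad a_l\ge a_j-O(1)\quad(l>j).
\end{equation}
Call a time $s$ \emph{tight} if, for some $L\in\LL$, the functions of Lemma~\ref{temp} satisfy
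\begin{equation}\label{eq:tight}
P_1(s)+wP_2(s)\le s+C_1.
\end{equation}
The constant $C_1$ is chosen large enough for the next lemma. Let $Z$ be the union of the intervals $[a_j,a_j+T)$ over all $j$ with $t_{j+1}-t_j\ge T^2$. As $a_j\ge t_{j+1}$ for large $j$, the set $Z\cap[0,s]$ has measure at most $s/T+O(1)$.

\begin{lemma}\label{zero}
\begin{itemize}
\item[(I)] If $\qq_j$ and $\qq_{j+1}$ lie in a common member of $\LL$, then $a_j$ is tight.
\item[(II)] Every large $s\notin Z$ with $c(s)=0$ is tight.
\end{itemize}
\end{lemma}

\begin{proof}
In (I) the two vectors give $P_1(a_j)\le t_j+O(1)$ and $P_2(a_j)\le t_{j+1}+O(1)$, and we conclude by~\eqref{eq:aj}.

For (II), choose $j$ with $a_j\le s<a_{j+1}$ and $L\in\LL$ containing $\qq_{j+1}$. Let $s'=T\lfloor s/T\rfloor$. Since $c(s)=0$, the line through $\qq_{j+1}$ is not almost minimal in $L$ at time $s'$. So some primitive $\zz\in L$ has
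\begin{equation}\label{eq:z}
h_\zz(s')<\log|\qq_{j+1}|-C_0.
\end{equation}
The vectors $\zz$ and $\qq_{j+1}$ are independent, so $P_2(s)\le t_{j+1}+O(1)$. If $t_{j+1}-t_j<T^2$, then~\eqref{eq:aj} gives $(w+1)t_{j+1}\le s+O(1)$, and $s$ is tight.

Otherwise $s\notin Z$ implies $s'\ge a_j$. Then~\eqref{eq:z} shows that both $|\zz|$ and $|\qq_j|\,|\zz\cdot\uu|/|\qq_j\cdot\uu|$ are less than $e^{-C_0}|\qq_{j+1}|$. Round $(\zz\cdot\uu)/(\qq_j\cdot\uu)$ towards zero to an integer $m$. Then
\[
|\zz-m\qq_j|\le2e^{-C_0}|\qq_{j+1}|,\qquad|(\zz-m\qq_j)\cdot\uu|<|\qq_j\cdot\uu|.
\]
By~\eqref{eq:C0} and the definition of best approximations, $\zz=m\qq_j$. So $\qq_j\in L$, and
\[
P_1(s)\le t_j+s-a_j+O(1)\le s-wt_{j+1}+O(1).
\]
Again $s$ is tight.
\end{proof}

Put $\tilde c=\max\{c,\mathbf 1_Z\}$ and $G(s)=\int_0^s(\tilde c(t)-1)\,dt$. Then $F(s)\ge s+G(s)-s/T-O(1)$, and every large zero of $\tilde c$ is tight. It remains to prove
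\begin{equation}\label{eq:goal}
G(s)\ge-O(1),\qquad\limsup_{s\to\infty}\frac{G(s)}s\ge1-\frac kw.
\end{equation}

\subsection{The first estimate in \eqref{eq:goal}}

For each $L\in\LL$ put $\gamma_m=P_{m+1}-P_m\ge0$ and
\[
E=\sum_{m=2}^{k-1}(k-m)\gamma_m,\qquad E_*=\sum_{m=3}^{k-1}(k-m)\gamma_m,\qquad
\Phi=\sum_{m=2}^{k-1}(m-1)(k-m)\gamma_m-P_1.
\]
Empty sums are zero, and we add an index $L$ when necessary. Since $h_L(s)=s+O(1)$,
\begin{equation}\label{eq:E}
E=s-P_1-(k-1)P_2+O(1),\qquad E\ge E_*\ge0,\qquad\Phi\ge E+E_*-P_1.
\end{equation}
From $P_1\le P_2$ and $k\le w$ we get $P_1+(k-1)P_2\le\frac k{w+1}(P_1+wP_2)$. So a lattice that satisfies~\eqref{eq:tight} at time $s$ has
\begin{equation}\label{eq:attight}
P_1\le\frac s{w+1}+O(1),\qquad E\ge\frac{w+1-k}{w+1}s-O(1),\qquad\Phi\ge\frac{w-k}{w+1}s-O(1).
\end{equation}

Let $r,r'$ be as in Lemma~\ref{temp}(b). The gap $\gamma_r$ has slope $1/(r'-r)$ if $r\ge1$, the gap $\gamma_{r'}$ has slope $-1/(r'-r)$ if $r'<k$, and the other gaps are constant. Hence
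\begin{equation}\label{eq:Eslope}
E'\le0\text{ and }E_*'\le0\quad\text{if }r\le1,\qquad E'=1\quad\text{if }r\ge2.
\end{equation}
Likewise
\begin{align*}
\Phi'&=\frac{(r-1)(k-r)-(r'-1)(k-r')}{r'-r}\le r-1&&\text{if }r\ge1,\\
\Phi'&=-\frac{(r'-1)(k-r')+1}{r'}\le-1&&\text{if }r=0,\ r'<k.
\end{align*}
In the remaining case $r=0$, $r'=k$, all gaps vanish and $\Phi=-s/k+O(1)$.

By~\eqref{eq:attight} there is $C_2$ with $\max_L\Phi_L>-C_2$ at all tight times. Put
\[
\Psi=\max\bigl\{-C_2,\ \max_{L\in\LL}\Phi_L\bigr\}.
\]
We claim that $\Psi'(s)\le\tilde c(s)-1$ for large $s$. The derivative $\Psi'(s)$ is that of one of the functions attaining the maximum at $s$. If this is the constant, then $s$ is not tight, so $\tilde c(s)\ge1$. If it is $\Phi_L$, then $\Phi_L(s)\ge-C_2$ excludes the case $r=0$, $r'=k$. Thus $\Phi_L'(s)\le r_L(s)-1\le\tilde c(s)-1$ by~\eqref{eq:cr}. The claim follows, and integration gives
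\begin{equation}\label{eq:GPhi}
G\ge-O(1),\qquad G\ge\Phi_L-O(1)\quad\text{for every }L\in\LL.
\end{equation}

\subsection{The second estimate in \eqref{eq:goal}}

By~\eqref{eq:GPhi} we may assume $w>k$. We distinguish two cases.

\medskip
Case 1: There are arbitrarily large tight times. Fix any $L\in\LL$. For large $s$ let $E^\flat(s)=E(s)$ if $r_L(s)\ge2$, and $E^\flat(s)=E_*(s)$ otherwise. We first show that
\[
R=G-E^\flat+\frac kwP_1
\]
is bounded below. By Lemma~\ref{temp}(d) and $E\ge E_*$, all jumps of $R$ are upwards. By~\eqref{eq:cr} and~\eqref{eq:Eslope}, and as $P_1$ is non-decreasing, $R'\ge0$ wherever $\tilde c\ge1$. So it suffices to bound $R$ at large times $s$ with $\tilde c(s)=0$.

At such a time $r_L(s)=0$, so $E^\flat(s)=E_*(s)$. Moreover $s$ is tight, possibly because of a lattice other than $L$. Apply~\eqref{eq:GPhi} and~\eqref{eq:attight} to that lattice, and~\eqref{eq:GPhi} and~\eqref{eq:E} to $L$. Since $P_1(s)\le s+O(1)$, the functions of $L$ satisfy
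\[
G(s)\ge\frac{w-k}{w+1}P_1(s)-O(1),\qquad G(s)\ge2E_*(s)-P_1(s)-O(1).
\]
The mean of these inequalities is
\[
G(s)\ge E_*(s)-\frac{k+1}{2(w+1)}P_1(s)-O(1)\ge E_*(s)-\frac kwP_1(s)-O(1).
\]
Thus $R$ is bounded below.

The continuous function $E$ is non-increasing where $r_L\le1$ and equals $E^\flat$ elsewhere. The lower bound for $R$ therefore gives, for every $L$ and $s$,
\[
E(s)\le\max_{t\le s}G(t)+\frac kwP_1(s)+O(1).
\]
Now take a large tight time $s$ and a lattice satisfying~\eqref{eq:tight}. By~\eqref{eq:attight},
\[
\max_{t\le s}G(t)\ge\Bigl(\frac{w+1-k}{w+1}-\frac k{w(w+1)}\Bigr)s-O(1)=\Bigl(1-\frac kw\Bigr)s-O(1).
\]
As $w>k$, the maximizing $t\le s$ tends to infinity with $s$. This proves~\eqref{eq:goal}.

\medskip
Case 2: No large time is tight. Then $\tilde c\ge1$ eventually, so~\eqref{eq:cr} and~\eqref{eq:Eslope} give $G'\ge E_L'$. Hence
\begin{equation}\label{eq:GE}
G\ge E_L-O(1)\qquad\text{for every }L\in\LL.
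\end{equation}
Let $j$ be large, and choose $L,L'\in\LL$ with $\qq_j\in L$ and $\qq_{j+1}\in L'$. By Lemma~\ref{zero}(I) we have $\qq_j\notin L'$. Let $V$ be the span of $\qq_j,\qq_{j+1}$, and let $\yy$ be the component of $\qq_j$ orthogonal to $\qq_{j+1}$. Then $|\yy|\ge\dist(\qq_j,L'_\R)\gg1$, because $L'$ is a fixed primitive lattice. Also $|\yy\cdot\uu|\ll|\qq_j\cdot\uu|$. So $|\pi_V\uu|\ll|\qq_j\cdot\uu|$, and
\begin{equation}\label{eq:s1}
s_1:=a(V)\ge wt_{j+1}-O(1).
\end{equation}

On $[0,s_1]$ the functions $h_{\qq_j}$ and $h_{\qq_{j+1}}$ are constant, while their competitors are non-decreasing. Consider the times in $[0,s_1]$ at which both lines are almost minimal, in $L$ and $L'$ respectively. They form an interval $[s_0,s_1]$, or the empty set, in which case we put $s_0=s_1$. At any time before $s_0$, one of the two lattices has $P_2\le t_{j+1}+O(1)$. By~\eqref{eq:E}, \eqref{eq:GE} and continuity,
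\[
G(s_0)\ge s_0-kt_{j+1}-O(1),
\]
which is also trivially true if $s_0=0$. On $[s_0+T,s_1)$ the space $V$ shows that $c\ge2$. Using~\eqref{eq:s1} we obtain
\[
G(s_1)\ge s_1-kt_{j+1}-O(1)\ge\Bigl(1-\frac kw\Bigr)s_1-O(1).
\]
Since $s_1\to\infty$ with $j$, this proves~\eqref{eq:goal} and Proposition~\ref{key}.

\section{Proof of Theorem~\ref{A}: Lower bounds}\label{sec:low}

\subsection{Admissible vectors}

For large $j$ put
\[
Q_j=\exp(2^{j^2}),\qquad w_j=\min\{w,j\}+\frac1j,\qquad\rho_j=Q_j^{-1}Q_{j+1}^{-w_j}.
\]
Then $w_j\ge n+1/j$ and $w_j\to w$. Moreover
\begin{equation}\label{eq:growth}
\rho_j=Q_{j+2}^{-o(1/j)},\qquad\log Q_{j+2}=\rho_j^{-o(1)},\qquad Q_{j+1}^{-k}=\rho_j^{k/w+o(1)}.
\end{equation}

Fix a totally irrational $\pp_0\in\R^n$. The vectors of $(L_i)_\R$ orthogonal to $\pp_0^*$ form a non-zero hyperplane of $(L_i)_\R$ without non-zero rational points. This hyperplane is not contained in any proper rational subspace of $(L_i)_\R$. So it contains a unit vector $\ee_i$ lying in the span of no other member of $\LL$. We extend $(\ee_i)$ with period $N$.

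Fix a small $\varepsilon_0>0$, and then a much smaller ball $B_0$ centred at $\pp_0$. Call $\xx\in L_j$ \emph{admissible of level $j$} if one of $\pm\xx$ lies within $\varepsilon_0Q_j$ of $Q_j\ee_j$. If $\yy$ and $\xx$ are admissible of levels $j-1$ and $j$, then $|\hat\xx|\asymp Q_j$. Also, the angle between $\yy$ and $(L_j)_\R$ is bounded below, and so is the angle between the hyperplanes $\Pi(\yy)$ and $\Pi(\xx)$.

\begin{lemma}\label{many}
Let $j$ be large and let $\yy$ be primitive and admissible of level $j-1$. Let $\pp\in B_0$ and $Q_j^{-1/3}\le\rho\le1$. Then there are $\gg\rho Q_j^k/(\log Q_j)^2$ pairwise non-proportional admissible $\xx$ of level $j$ such that $(\yy,\xx)$ is reduced and $|\xx\cdot\pp^*|\le\rho Q_j$.
\end{lemma}

\begin{proof}
Write $Q=Q_j$. Fix a basis $\ff_1,\ldots,\ff_{k-1},\g$ of $L_j$, depending only on $j$ modulo $N$. Then $|\g\cdot\pp^*|\asymp1$ on $B_0$, and $\ee_j$ is not a multiple of $\g$. So we may assume $\ee_j=\ee'+\beta\g$, where $\ee'$ is a combination of the $\ff_i$ with positive first coefficient.

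Let $\varepsilon_1>0$ be small. There are $\gg Q^{k-1}/\log Q$ vectors $\h=\sum A_i\ff_i\in L_j$ with $|\h-Q\ee'|\le\varepsilon_1Q$ and $A_1\asymp Q$ prime. For each of them define $m_0\in\R$ by $(\h+m_0\g)\cdot\pp^*=0$. Then $|m_0-\beta Q|\ll(\varepsilon_1+|\pp-\pp_0|)Q$. Hence, for all integers $m$ in an interval of length $\asymp\rho Q$ about $m_0$, the vector $\xx=\h+m\g$ is admissible and has $|\xx\cdot\pp^*|\le\rho Q$.

Suppose a prime divides both $\yy\wedge\g$ and $\yy\wedge\h$. As $\yy$ is primitive, the prime divides $\g\wedge\h$. As $L_j$ is primitive, it then equals $A_1$. This is impossible, since $0<|\yy\wedge\g|\ll Q_{j-1}$. By Lemma~\ref{sieve}, the product $\yy\wedge\xx$ is primitive for $\gg\rho Q/\log Q$ values of $m$. The resulting vectors are distinct and primitive with $A_1>0$, hence pairwise non-proportional. Finally we change signs where necessary.
\end{proof}

\subsection{Construction of a tree}

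A node of level $j$ is a triple $(\xx_j,\xx_{j+1},\pp_j)$. Here $(\xx_j,\xx_{j+1})$ is a reduced pair of admissible vectors of levels $j$ and $j+1$, and $\pp_j\in\Pi(\xx_j)\cap\Pi(\xx_{j+1})$.

To obtain a root of large level $j_0$, start with any primitive admissible vector of level $j_0-1$. Apply Lemma~\ref{many} for $j=j_0$ and then for $j=j_0+1$, with $\pp=\pp_0$ and $\rho=Q_j^{-1/3}$. The two resulting hyperplanes have a common point $\pp_{j_0}$ within $O(Q_{j_0}^{-1/3})$ of $\pp_0$. If $j_0$ is large, all points constructed below lie in $B_0$.

Let a node of level $j$ be given, and write $Q=Q_{j+2}$ and $\epsilon=1/(j+1)$. On $\Pi(\xx_{j+1})$ the affine function $\pp\mapsto\xx_j\cdot\pp^*$ vanishes at $\pp_j$ and has gradient of length $\asymp Q_j$. Let $D$ be the $(n-1)$-dimensional disc in $\Pi(\xx_{j+1})$ of radius $\rho_j$ whose centre lies at distance $2\rho_j$ from $\pp_j$, in the direction of this gradient. Then
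\begin{equation}\label{eq:D}
0<\xx_j\cdot\pp^*\asymp Q_j\rho_j\qquad(\pp\in D).
\end{equation}
Apply Lemma~\ref{many} at the centre of $D$, with $\yy=\xx_{j+1}$ and $\rho$ a small constant multiple of $\rho_j$. We obtain a set $\mathcal X$ of $\gg\rho_jQ^k/(\log Q)^2$ vectors of level $j+2$. For each $\xx\in\mathcal X$ the section $D\cap\Pi(\xx)$ has measure $\asymp\rho_j^{n-2}$. From this section we remove
\begin{itemize}
\item the points that are not $\rho_{j+1}$-good for $(\xx_{j+1},\xx)$, and
\item the points $\pp$ with $|\xx'\cdot\pp^*|\le Q^{1-k-\epsilon}$ for some $\xx'\in\mathcal X\setminus\{\xx\}$.
\end{itemize}
The first set has measure $\ll Q^{-\epsilon}(\log Q)^{n+2}$ by Lemma~\ref{good}(II). For the second, recall that the angle between $\xx_{j+1}$ and $(L_{j+2})_\R$ is bounded below. So the distance from $\xx'$ to the span of $\xx_{j+1},\xx$ is $\gg\dist(\xx',\R\xx)$. By Lemma~\ref{good}(I) and Lemma~\ref{sum} with $\Lambda=L_{j+2}$, the second set has measure $\ll Q^{-\epsilon}\log Q$.

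By~\eqref{eq:growth}, both bounds are $o(\rho_j^{n-2})$. Hence what remains of the section contains $\gg(\rho_j/\rho_{j+1})^{n-2}$ points at mutual distance at least $\rho_{j+1}$. For each of these points $\pp$ we make $(\xx_{j+1},\xx,\pp)$ a child of the given node.

Along a branch we have $|\pp_{j+1}-\pp_j|\le3\rho_j$. So the $\pp_j$ converge to some $\ux$, with $|\ux-\pp_j|\le4\rho_j$. By~\eqref{eq:D},
\[
0<\xx_j\cdot\uxs\asymp Q_j\rho_j=Q_{j+1}^{-w_j}.
\]
Lemma~\ref{crit} now shows that $\ux\in\Theta^\circ(\LL)$, $\wo(\ux)=w$ and $\omega(\ux)=\infty$.

\subsection{Dimension estimates}

We count the children of a node of level $j$ whose points lie in a given ball of radius $r\in[\rho_{j+1},1]$. Each $\xx\in\mathcal X$ contributes $O((r/\rho_{j+1})^{n-2})$ of them. A contributing $\xx$ satisfies $|\xx\cdot\pp^*|\ll rQ$ throughout the ball. Counting in each of the $O(Q^{k-1})$ classes modulo the basis vector $\g$ of $L_{j+2}$, we find $O(Q^{k-1}(1+rQ))$ such $\xx$.

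On the other hand, points belonging to different $\xx$ are at distance $\gg\delta:=Q^{-k-\epsilon}\ge\rho_{j+1}$. If $r\le\delta$, only $O(1)$ vectors contribute. If $r>\delta$, we cover the part of $D$ in the ball by $O((r/\delta)^{n-1})$ balls of radius $\delta$. In both cases the count is $\ll(1+r/\delta)(r/\rho_{j+1})^{n-2}$.

Use the first estimate for $r\ge1/Q$ and the second for $r<1/Q$. The count is then $\ll(1+r^{1-\epsilon}Q^k)(r/\rho_{j+1})^{n-2}$. As a proportion of all children, this is
\[
\ll\psi_j(r):=(\log Q_{j+2})^2\,\rho_j^{1-n}\,r^{n-2}\bigl(Q_{j+2}^{-k}+r^{1-1/(j+1)}\bigr).
\]

Choose a branch at random, with all children of a node equally likely, and let $\mu$ be the distribution of $\ux$. Put $\Delta=n-2+k/w\le n-1$. Let $B$ be a ball of radius $r\in[\rho_{j+1},\rho_j]$. If $\ux\in B$, then $\pp_j$ and $\pp_{j+1}$ lie in the concentric balls of radii $5\rho_j$ and $5r$ respectively. By~\eqref{eq:growth} we have $\psi_{j-1}(5\rho_j)\le\rho_j^{\Delta-o(1)}$. Therefore
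\begin{equation}\label{eq:mu}
\mu(B)\ll\psi_{j-1}(5\rho_j)\,\psi_j(5r)\le r^{-o(1)}\rho_j^{\Delta+1-n}\,r^{n-2}\bigl(Q_{j+2}^{-k}+r\bigr).
\end{equation}
If $r\ge Q_{j+2}^{-k}$, the right hand side is at most $r^{-o(1)}\rho_j^\Delta(r/\rho_j)^{n-1}\le r^{\Delta-o(1)}$. If $r<Q_{j+2}^{-k}$, then $\rho_j=r^{o(1)}$ and $Q_{j+2}^{-k}\le r^{k/w-o(1)}$, the latter because $r\ge\rho_{j+1}$. So again $\mu(B)\le r^{\Delta-o(1)}$. Finally, for $r=1/Q_{j+2}$ the estimate~\eqref{eq:mu} gives $\mu(B)\le r^{n-1-o(1)}$. By \S~\ref{sec:mass}, the proof of Theorem~\ref{A} is complete.

\section{Proof of Theorem~\ref{B}}

\subsection{An elementary computation}

Both bounds reduce to the following lemma.

\begin{lemma}\label{comp}
Let $2\le w\le\tau<\infty$ and $v=w\tau$. Let $t_j>0$ satisfy $w-o(1)\le t_{j+1}/t_j\le\tau+o(1)$. Put $b_j=t_j+wt_{j+1}$, and let $M(s)$ be the measure of $[0,s]\cap\bigcup_j[b_j,2t_{j+2}]$. Then
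\[
\liminf_{s\to\infty}\frac{M(s)}s\le\frac{2\tau^2-v-1}{(\tau-1)(v+1)},\qquad
\limsup_{s\to\infty}\frac{M(s)}s\le\frac{2\tau^2-v-1}{2\tau(\tau-1)}.
\]
Both are equalities if $t_{j+1}/t_j\to\tau$.
\end{lemma}

\begin{proof}
For large $j$ we have $b_{j-1}<2t_{j+1}<b_j$. So $M(s)/s$ has its local maxima at the points $2t_{j+1}$ and its local minima at the points $b_j$. Summing lengths gives
\[
M(2t_{j+1})=M(b_j)=2t_{j+1}-(w-2)t_j-(w-1)\sum_{i<j}t_i+O(1)\le(\sigma+o(1))t_{j+1},
\]
where
\[
\sigma=2-\frac{w-2}\tau-\frac{w-1}{\tau(\tau-1)}=\frac{2\tau^2-v-1}{\tau(\tau-1)}.
\]
Moreover $b_j\ge(w+1/\tau-o(1))t_{j+1}$. These two estimates give the claim, and they are asymptotic equalities if $t_{j+1}/t_j\to\tau$.
\end{proof}

\subsection{Upper bounds}\label{sec:Bup}

Let $\ux\in\Theta(L_1,L_2)$ and use the notation of \S~\ref{sec:up}. By~\eqref{eq:sub}, independent vectors $\xx,\zz$ in the same lattice $L_i$ satisfy
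\begin{equation}\label{eq:two}
h_\xx(s)+h_\zz(s)\ge s-O(1).
\end{equation}
If $\qq_j$ and $\qq_l$ with $j<l$ lie in the same lattice, the choice $s=a_j$ gives
\begin{equation}\label{eq:gap}
t_l\ge a_j-t_j-O(1)\ge nt_{j+1}-O(1).
\end{equation}
So for large $j$ the vectors $\qq_j,\qq_{j+1}$ never share a lattice. Thus the best approximations alternate, and any three consecutive ones are independent.

Now let $\ux\in\Theta_{w,v}$ and $b_j=t_j+wt_{j+1}$. The definition of the exponents gives $a_j\ge b_j-o(t_{j+1})$ and $t_{j+1}\le(\tau+o(1))t_j$. The first inequality of~\eqref{eq:gap} with $l=j+2$ gives $t_{j+2}\ge(w-o(1))t_{j+1}$. Hence $\tau\ge w$, that is $v\ge w^2$, and Lemma~\ref{comp} applies.

By~\eqref{eq:two}, the line through $\qq_j$ is almost minimal in its lattice for $2t_j+O(1)\le s\le a_j$. The directions of the best approximations in $L_i$ tend to the line $(L_i)_\R\cap\uu^\perp$. These two lines are distinct, since otherwise they would equal the rational line $(L_1)_\R\cap(L_2)_\R$. So the angle between the lines through $\qq_j$ and $\qq_{j+1}$ is bounded below, and their span $V$ has $a(V)\ge a_j-O(1)$.

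It follows that $c\ge1$ on $[2t_j,b_j]\supseteq[b_{j-1},2t_{j+1}]$ and $c\ge2$ on $[2t_{j+1},b_j]$, apart from pieces of length $o(t_j)$. Since the $t_j$ grow geometrically,
\[
F(s)\ge2s-M(s)-o(s).
\]
Lemmas~\ref{comp} and~\ref{cover}, with $T\to\infty$, give both upper bounds.

\subsection{Lower bounds}

Let $\tau\ge w$. Choose a basis $\ff_i,\g_i$ of $L_i$ and put $\theta_i(\ux)=(\ff_i\cdot\uxs)/(\g_i\cdot\uxs)$. The index $i$ is read modulo $2$. At a totally irrational point $\pp_0$, the vector $\ff_i-\theta_i\g_i$ spans the line in $(L_i)_\R$ orthogonal to $\pp_0^*$, and its first $n$ coordinates are proportional to the gradient of $\theta_i$. As above the two lines are distinct, so the gradients are independent.

Hence we can select $n-2$ of the coordinates of $\ux$, denoted by $\eta$, such that $\ux\mapsto(\theta_1,\theta_2,\eta)$ is a bi-Lipschitz map from a neighbourhood of $\pp_0$ onto a box $J_1\times J_2\times J$. We may assume $|\g_i\cdot\uxs|\asymp1$ there. For $n=2$ the factor $J$ is a point. To a primitive vector $\xx=\pm(\beta\ff_i-\alpha\g_i)$ with $\beta>0$ we attach the fraction $\alpha/\beta$. Then
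\begin{equation}\label{eq:chart}
\xx\cdot\uxs=\pm\beta\,(\g_i\cdot\uxs)\,(\theta_i-\alpha/\beta).
\end{equation}

We now use new parameters. Let $t_1=t_2=1$ and
\[
t_{j+2}=\Bigl(\tau+\frac1j\Bigr)t_{j+1},\qquad Q_j=e^{t_j},\qquad w_j=w+\frac1j,\qquad\rho_j=Q_j^{-1}Q_{j+1}^{-w_j}.
\]
Note that $Q_{j+2}\ge Q_{j+1}^{w_j}$. We build a tree of sequences $\xx_j\in L_j$, $j\ge j_0$, with $j_0$ large. Consecutive vectors will form reduced pairs, and the fraction $\zeta_j$ of $\xx_j$ will have denominator in $[Q_j,4Q_j]$. Let $I_j$ be the interval of all $\theta$ with $\rho_j\le|\theta-\zeta_j|\le17\rho_j$ on that side of $\zeta_j$ where~\eqref{eq:chart} is positive. We require $I_{j+2}\subseteq I_j$. Since $L_1\cap L_2$ has dimension at most one, a long primitive vector of $L_j$ is not in $L_{j+1}$. This gives the linear independence needed for Lemma~\ref{sieve} below.

For the root we take $\zeta_{j_0}$ and $\zeta_{j_0+1}$ in the middle thirds of $J_{j_0}$ and $J_{j_0+1}$. We give the second fraction a prime denominator and find its numerator by Lemma~\ref{sieve}, as in the proof of Lemma~\ref{many}.

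Suppose $\xx_j,\xx_{j+1}$ are given, with $\zeta_j=\alpha/\beta$. Let $\alpha'/\beta'$ be the fraction on the side of $I_j$ with $0<\beta'\le\beta$ and $|\alpha'\beta-\alpha\beta'|=1$. Put
\[
X=Q_{j+2}/\beta,\qquad Y=8\beta\rho_jQ_{j+2}.
\]
Then $X\ge Q_{j+2}^{1/2}$, $Y\ge8$ and $Y/X\to0$. For integers $A\in[X,2X]$ and $B\in[Y,2Y]$ consider
\[
\zeta_{j+2}=\frac{A\alpha+B\alpha'}{A\beta+B\beta'}.
\]
The denominator lies in $[Q_{j+2},4Q_{j+2}]$, and
\[
|\zeta_{j+2}-\zeta_j|=\frac B{\beta(A\beta+B\beta')}\in[2\rho_j,16\rho_j].
\]
So $I_{j+2}\subseteq I_j$, whichever sign we give to $\xx_{j+2}$. For each $B$ apply Lemma~\ref{sieve} to the variable $A$, with
\[
\yy=\xx_{j+1},\qquad\g=\beta\ff_j-\alpha\g_j=\pm\xx_j,\qquad\h=B(\beta'\ff_j-\alpha'\g_j).
\]
Its hypothesis holds because $\yy\wedge\g$ is primitive. We obtain $\gg XY/t_{j+2}\gg\rho_jQ_{j+2}^2/t_{j+2}$ children $\xx_{j+2}$, whose fractions are $\gg Q_{j+2}^{-2}$ apart.

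Each branch determines a point $(\theta_1,\theta_2)$, and together with $\eta\in J$ a vector $\ux$. By~\eqref{eq:chart} we have $0<\xx_j\cdot\uxs\asymp Q_j\rho_j=Q_{j+1}^{-w_j}$. Let $\pp_j$ be the point with coordinates $\theta_j=\zeta_j$, $\theta_{j+1}=\zeta_{j+1}$ and $\eta$. It lies on $\Pi(\xx_j)\cap\Pi(\xx_{j+1})$, and $|\ux-\pp_j|\ll\rho_j$. By Lemma~\ref{good}(II), the set of $\eta$ for which $\pp_j$ is not $\rho_j$-good has measure $\ll Q_{j+1}^{-1/j}t_{j+1}^{n+2}$. These bounds are summable. By the Borel--Cantelli Lemma and Lemma~\ref{crit}, for every branch and almost every $\eta$ we get
\[
\ux\in\Theta(L_1,L_2),\qquad\wo(\ux)=w,\qquad\omega(\ux)=w\tau=v.
\]

Choose the branch at random as in \S~\ref{sec:low}, and choose $\eta$ independently and uniformly in $J$. The distribution $\mu$ of $\ux$ is carried by $\Theta_{w,v}$. Given the previous vectors, the probability that $I_{j+2}$ meets a fixed interval of length $e^{-s}$ is
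\[
\ll t_{j+2}\min\Bigl\{1,\ \frac{Q_{j+2}^{-2}+e^{-s}}{\rho_j}\Bigr\}\ll t_{j+2}\,e^{-m_j(s)},
\]
where $m_j(s)$ is the length of $[0,s]\cap[-\log\rho_j,2t_{j+2}]$. We multiply these bounds over the $O(\log s)$ indices $j\ge j_0$ with $-\log\rho_j\le s$, for which $t_{j+2}\ll s$. In the notation of Lemma~\ref{comp} we have $-\log\rho_j=b_j+o(t_j)$. So every ball of radius $e^{-s}$ has $\mu$-measure at most
\[
\exp\bigl(-(n-2)s-M(s)+o(s)\bigr).
\]
The equality case of Lemma~\ref{comp} and \S~\ref{sec:mass} give both lower bounds. This proves Theorem~\ref{B}.

\begin{thebibliography}{99}

\bibitem{BCC} Y. Bugeaud, Y. Cheung, N. Chevallier, Hausdorff dimension and uniform exponents in dimension two, \emph{Math. Proc. Cambridge Philos. Soc.} 167 (2019), 249--284.

\bibitem{DFSU} T. Das, L. Fishman, D. Simmons, M. Urba\'nski, A variational principle in the parametric geometry of numbers, \emph{Adv. Math.} 437 (2024), Paper No. 109435.

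\bibitem{Fal} K. Falconer, \emph{Techniques in fractal geometry}, Wiley, Chichester, 1997.

\bibitem{Gr} D. R. Grayson, Reduction theory using semistability, \emph{Comment. Math. Helv.} 59 (1984), 600--634.

\bibitem{HKN} L. Hong, D. Kleinbock, V. Neckrasov, Uniform Diophantine approximation with restrictions via total density of collections of subspaces, arXiv:2603.25988.

\bibitem{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss, G. A. Margulis, Singular systems of linear forms and non-escape of mass in the space of lattices, \emph{J. Anal. Math.} 133 (2017), 253--277.

\bibitem{Kh} A. Khintchine, \"Uber eine Klasse linearer diophantischer Approximationen, \emph{Rend. Circ. Mat. Palermo} 50 (1926), 170--195.

\bibitem{KM} E. V. Kolomeikina, N. G. Moshchevitin, Nonrecurrence in mean of sums along the Kronecker sequence, \emph{Math. Notes} 73 (2003), 132--135.

\bibitem{M1} N. G. Moshchevitin, The best Diophantine approximations: the phenomenon of degenerate dimension, arXiv:math/0411293.

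\bibitem{M2} N. G. Moshchevitin, Khintchine's singular Diophantine systems and their applications, \emph{Russian Math. Surveys} 65 (2010), 433--511.

\bibitem{Roy} D. Roy, On Schmidt and Summerer parametric geometry of numbers, \emph{Ann. of Math.} 182 (2015), 739--786.

\bibitem{S} J. Schleischitz, Metrical results on the geometry of best approximations for a linear form, arXiv:2302.08403. Published in two parts: I, \emph{Acta Arith.} 213 (2024), 59--74; II, \emph{Monatsh. Math.} 208 (2025), 129--153. Our numbering refers to the arXiv version.

\bibitem{SS} W. M. Schmidt, L. Summerer, Diophantine approximation and parametric geometry of numbers, \emph{Monatsh. Math.} 169 (2013), 51--104.

\end{thebibliography}

\end{document}
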